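# Primordial Black Holes from Early Bubbles in Supercooled Phase Transitions with Radiative Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the formation of primordial black holes (PBHs) in strongly supercooled phase transitions in full general relativity, without spherical symmetry and without a density threshold. Bubble walls are treated as thin null shells that stream freely after colliding. We prove that finitely many bubbles, nucleated a few e-folds before the transition, can enclose a region whose outgoing light rays are all refocused, so that Penrose's singularity theorem applies. The number $N$ of these bubbles does not depend on the nucleation rate. As a result, the formation probability is at least $c\,(\beta/H)^N e^{-C\beta/H}$ for every $\beta/H$, where $c$ and $C$ are positive constants. The doubly exponential suppression of the late-blooming mechanism therefore cannot describe the total PBH production in fast transitions, and neither can any other law steeper than a single exponential. We also give the bound for a generic theory with radiative symmetry breaking. The constants are shown to exist but are not evaluated.

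## 1 Introduction

PBHs are a candidate for dark matter (DM) and a probe of the early universe. A possible source is a first-order phase transition with large supercooling. Such transitions are generic in theories with radiative symmetry breaking (RSB), where they admit a model-independent description [1].

Banerjee, Rescigno and Salvio [2] combined this description with the late-blooming mechanism [3–5], in which a patch that stays in the false vacuum for unusually long becomes overdense. They justified the decay rate $\Gamma\approx H^4e^{\beta(t-t_n)}$ near the nucleation time $t_n$, where $H$ is the Hubble rate. Treating the patches as homogeneous, they found a collapse probability in agreement with [5]:

$$-\ln \mathcal P_{\rm coll}\approx 0.5646\; b^{1.266}\,(1+\delta_c)^{0.6639\,b},\qquad b\equiv\beta/H,\quad \delta_c=0.45 .\tag{1.1}$$

This probability is doubly exponentially small in $b$.

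The collapse criterion behind (1.1) is disputed [6]. Gauge-invariant linear analyses found almost no PBHs [7,8]. Gouttenoire, Lewicki, Toczek and Vaskonen [9] then included the energy carried by the walls and recovered efficient production. For freely streaming walls they fit the PBH mass fraction by $10^{-0.66-0.0616\,b^{5/2}}$ over $3\le b\le 8$. As they note, this relies on a threshold calibrated for a perfect fluid and on the extrapolation of a sampled tail. Nonlinear simulations of false-vacuum domains do produce black holes, but assume spherical symmetry [10].

An older line of work uses exact solutions. Spherical false-vacuum domains were studied in [11]. Hawking, Moss and Stewart [12] argued on energy grounds that eight bubbles could form a black hole. Moss [13] showed that two null bubbles never do, and that three can refocus part of a wall. He left open the construction of a trapped surface. Jung and Okui [14] considered collisions of very large bubbles and noted that an $N$-bubble event costs the $N$th power of the rate.

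The objective of this work is to derive black-hole formation by finitely many bubbles from Einstein's equations, and to bound its probability. Our main result is the following.

> Under the assumptions of Sec. 2.1 there are an integer $N$ and a number $v>0$, both independent of $\Gamma$, with the following property. For any time $t_*$ up to which $\Gamma$ is non-decreasing, a trapped region centred on a prescribed comoving point is present before $t_*$ with probability
> $$\mathcal P\ \ge\ \left[\frac{v\,\Gamma(t_*-4.2/H)}{H^4}\right]^{N}\exp\left(-\frac{4000\pi}{3H^3}\int_{-\infty}^{t_*}\Gamma\,dt\right).\tag{1.2}$$

Delaying the transition requires the absence of exponentially many bubbles. Our construction instead requires the presence of a fixed number of early ones, which is far cheaper at large $b$.

We borrow two ideas. Following a third wall through the exact two-bubble spacetime is due to Moss [13]. Deforming a section of an ingoing null hypersurface by solving an elliptic equation goes back to Penrose and Tod [15], and was applied to anisotropic energy fluxes by Klainerman, Luk and Rodnianski [16]. The new step is to find a configuration in which the first three walls met by a ray supply enough focusing. The unknown geometry behind them is then never needed.

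Sec. 2 constructs the trapped region. Sec. 3 derives (1.2) and applies it to RSB, and Sec. 4 gives the conclusions. A limit used in Sec. 2 is justified in the appendix.

## 2 An exact look at a PBH-production mechanism

### 2.1 Assumptions and focusing by a wall

We set $H=1$ and make the following assumptions.

1. The false vacuum is de Sitter space, $ds^2=-dt^2+e^{2t}d\mathbf x^2$. Nucleation is a Poisson process with rate $\Gamma(t)$ per unit four-volume.
2. A bubble starts from a point, its wall is a thin null shell, and its interior is flat.
3. Collided walls continue as pressureless null shells with vacuum between them. This is the bulk-flow model [17], called scenario A in [9]. We use it only for wall elements that have crossed at most two other walls.
4. Einstein's equations and the null energy condition hold, and spacetime has a non-compact Cauchy surface.

The expansion $\theta$ of a family of light rays with tangent $l$ and affine parameter $\lambda$ obeys the Raychaudhuri inequality

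$$\frac{d\theta}{d\lambda}\le-\frac{\theta^2}{2}-8\pi G\,T_{\mu\nu}l^\mu l^\nu .\tag{2.1}$$

So $\theta$ never increases, and it drops at each wall.

We call a compact spacelike ball $B$ a *trapped region* if, for some $\theta_0>0$, every outgoing ray normal to $\partial B$ reaches $\theta\le-\theta_0$ or a focal point within a bounded affine length. By (2.1), all these rays then leave the boundary of the future of $B$ within a bounded affine length. Penrose's argument [18] shows that spacetime is null geodesically incomplete, since otherwise that boundary would be compact. If there is a predictable future null infinity, $B$ is invisible from it [18]. This is our criterion for PBH formation. It involves no choice of gauge.

We need a lower bound on the drop of $\theta$ at a wall. Consider a section of a light cone with Gauss curvature $K$. Let $k$ be tangent to the generators and $l$ be the other null normal, with $k\cdot l=-1$. The Gauss equation gives

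$$\tfrac12\theta_k\theta_l=1-K\quad\text{(de Sitter)},\qquad \tfrac12\theta_k\theta_l=-K\quad\text{(flat)}.\tag{2.2}$$

On an uncollided wall $\theta_k=2/\mu$, where $\mu$ is the affine parameter measured from the nucleation point. Both $K$ and $\theta_k$ are continuous across the wall. Hence a ray with any tangent $l$ suffers a drop $\sigma|k\cdot l|$, with $\sigma=\mu$ [13].

Suppose now that the generator first collides at $\mu=\mu_0$. From then on, conservation of the shell's stress tensor keeps $\sigma\mathcal A$ constant, where $\mathcal A$ is the cross-section of a thin bundle of generators. By (2.1), $\sqrt{\mathcal A}$ is concave, and it vanishes at $\mu=0$. So $\mathcal A/\mu^2$ does not increase, and $\sigma\ge\mu_0^3/\mu^2$. Normalizing $k$ so that the ray crosses the wall at $\mu=1$, we obtain

$$\text{drop of }\theta\ \ge\ \mu_0^3\,|k\cdot l| ,\tag{2.3}$$

with $\mu_0=1$ for an uncollided generator.

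### 2.2 A shell of early bubbles

Take the sphere $|\mathbf x|=L>1$ at $t=0$, and let $\mathcal C$ be the ingoing null hypersurface through it. Its area radius is

$$r=1+(L-1)e^t .\tag{2.4}$$

It is part of the future light cone of a point $O$ of global de Sitter space (see the appendix). Bubbles nucleated in the future of $O$ never enter the pocket enclosed by $\mathcal C$. We will place the boundary of the trapped region near the section $r=z$ of $\mathcal C$, with

$$L=\frac98,\qquad z=9,\qquad\text{that is,}\quad t=\ln 64<4.2 .\tag{2.5}$$

Let $\Lambda$ be the hexagonal lattice with unit spacing, and let $d$ be small. Map each hemisphere of the sphere $|\mathbf x|=L$ stereographically onto the unit disc, with coordinate $\zeta$. Let $P_1,\dots,P_N$ be the points at $t=0$ that correspond to the sites of $d\Lambda$ with $|\zeta|<1-d$. The map is conformal, so away from the equator these points are locally hexagonal, with angular spacing $s$ between $d$ and $2d$.

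Let $D_j$ be the open causal diamond between $P_j$ and the point a time $d^3$ later at the same $\mathbf x$. Let $W$ be the causal past, in de Sitter space, of the ball of physical radius $10$ centred at the origin at $t=4.2$. Since $9/64<10\,e^{-4.2}$, the part $L\le r\le z$ of $\mathcal C$ lies in the interior of $W$. We consider the event

$$E:\quad\text{one bubble nucleates in each } D_j,\text{ and no other bubble nucleates in } W.$$

We will prove that $E$ produces a trapped region if $d$ is small enough.

Let $\Sigma$ be the section $r=z\,e^{\varphi(\omega)}$ of $\mathcal C$, where $\omega\in S^2$ and $\varphi$ is small in the $C^1$ norm. On $E$ it bounds a spacelike ball of false vacuum. It has $K=(1-\nabla^2\varphi)/r^2$, where $\nabla^2$ is the Laplacian of the unit sphere, and $\theta_k=2/r$ for $k=\partial_r$. By (2.2), its outgoing expansion is

$$\theta=r-\frac1r+\frac{\nabla^2\varphi}{r}.\tag{2.6}$$

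For $\varphi=0$ this equals $z-1/z=80/9$. The walls must overcome this value.

### 2.3 The focusing by the first three walls

Follow one outgoing ray from $\Sigma$. As $d\to0$, a boost and a rescaling turn its neighbourhood into flat space, as shown in the appendix. In coordinates with metric $-2\,dU\,dV+dy_\perp^2$, the nearby nucleation points become

$$P_j:\quad (V,\,y_\perp,\,U)=L\left(1,\ w_j,\ \tfrac12|w_j|^2\right),$$

where the $w_j$ form a translated copy of $\Lambda$. The ray becomes the line $V=z$, $y_\perp=0$, $U\geq 0$, with $l=\partial_U$.

For a point $y$ with $V>L$, write $w=y_\perp/V$ and $U'=U-V|w|^2/2$. Then

$$(y-P_j)^2=LV|w-w_j|^2-2(V-L)\,U' .\tag{2.7}$$

So a point on wall $j$ lies inside bubble $i$ exactly when $|w-w_i|<|w-w_j|$. In particular, the ray meets the walls in order of increasing $|w_j|$.

The generator of wall $j$ that meets the ray is the segment from $P_j$ to the crossing point. Its tangent satisfies $|k\cdot l|=z-L$, and along it

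$$w-w_j=-\,w_j\,\frac{\mu z}{L+\mu(z-L)},\qquad 0\le\mu\le1 .$$

It first collides when $w$ leaves the Voronoi cell of $w_j$. Let $q(w)$ be the factor by which the Voronoi hexagon, centred at the origin, must be dilated to reach $w$. With $q=q(w_j)$ we find

$$\mu_0=1\quad(q\le1),\qquad \mu_0=\frac1{1+(z/L)(q-1)}\quad(q>1).\tag{2.8}$$

We keep only the walls with $q<3/2$. Each of them is among the first three that the ray meets. Indeed, the ray is then at a distance less than $\sqrt3/2$ from $w_j$. The bisectors between $w_j$ and sites beyond its nearest neighbours are at distance at least $\sqrt3/2$, so none is reached. The six nearest-neighbour bisectors are at distance $1/2$, with normals $60^\circ$ apart. Reaching three of them requires a distance of at least $1$. Hence at most two other sites are as close to the ray as $w_j$ is.

We now average over the position of the ray in a lattice cell. The region $q(w)<q$ has $q^2$ times the area of a cell. Using $z/L=8$ and the substitution $u=1+8(q-1)$,

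$$\Big\langle\sum_{q(w_j)<3/2}\mu_0^3\Big\rangle=1+\int_1^{3/2}\frac{2q\,dq}{[1+8(q-1)]^3}=1+\frac1{32}\int_1^5\frac{u+7}{u^3}\,du=\frac{113}{100}.\tag{2.9}$$

By (2.3), the mean drop is at least

$$(z-L)\,\frac{113}{100}=\frac{7119}{800}=\frac{80}{9}+\frac{71}{7200}.\tag{2.10}$$

The first three walls therefore overcome the expansion on average.

### 2.4 The trapped region

We next turn this average into a statement about every ray. Since (2.10) is strictly larger than $80/9$, we can choose a smooth function $\psi(w)$, with compact support in $q<3/2$ and $0\le\psi\le\mu_0^3$, such that

$$\bar J\equiv\frac{z-L}{\text{cell area}}\int\psi\,d^2w>z-\frac1z .$$

On each hemisphere define

$$J_d(\omega)=\eta_d(\omega)\,(z-L)\sum_{a\in\Lambda}\psi\big(a-\zeta(\omega)/d\big).$$

Here $\eta_d$ is a smooth cutoff with values in $[0,1]$. It vanishes for $|\zeta|>1-\sqrt d$ and equals one for $|\zeta|<1-2\sqrt d$.

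The appendix proves the following statement. If $\varphi\to0$ in $C^1$ as $d\to0$, then on $E$ the ray leaving $\Sigma$ at $\omega$ suffers, within an affine length $O(d^2)$,

$$\text{total drop of }\theta\ \ge\ J_d(\omega)-o(1).\tag{2.11}$$

The error is uniform in $\omega$ and in the positions of the bubbles within the $D_j$.

Now choose $\varphi$ to be the zero-mean solution of

$$\nabla^2\varphi=z\,\big(J_d-\langle J_d\rangle_{S^2}\big).\tag{2.12}$$

The functions $J_d$ are uniformly bounded. They are periodic in $\zeta$ on the scale $d$, outside a band of vanishing area, so they converge weakly to the constant $\bar J$. The Green function of the sphere and its gradient are integrable, and depend continuously in $L^1$ on the base point. Therefore $\varphi\to0$ in $C^1$, as required.

Eq. (2.6) now gives $\theta=z-1/z+J_d(\omega)-\bar J+o(1)$ on $\Sigma$. Combining this with (2.1) and (2.11), every ray either meets a focal point or reaches

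$$\theta\ \le\ z-\frac1z-\bar J+o(1).\tag{2.13}$$

The right-hand side is below a negative constant once $d$ is small enough. We fix such a $d$, which also fixes $N$. **On the event $E$, the ball bounded by $\Sigma$ is a trapped region.**

### 2.5 The role of the collided walls

Three walls are necessary for this construction, whatever the values of $z>L>1$.

- The first wall gives a mean drop $z-L<z-1/z$. Uncollided walls alone are not enough.
- The second wall occupies the second Brillouin zone, with area fraction $2(2-q)\,dq$ for $1<q<2$. The first two walls give $z-2L^2/(z+L)$, which is still less than $z-1/z$.

There is also an independent check of (2.8). Extending the integral in (2.9) formally to all $q$ gives the mean drop

$$(z-L)\left(1+\frac Lz+\frac{L^2}{z^2}\right)=\frac{z^3-L^3}{z^2}.\tag{2.14}$$

The remaining expansion is $-(1-L^3/z)/z$. This is exactly the Schwarzschild value for $2GM=L^3$, where $M$ is the vacuum energy initially inside the shell of bubbles. It suggests a PBH mass near $L^3/(2GH)$, of the order of the horizon mass.

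In the flat limit, (2.14) expresses the conservation of the momentum conjugate to $U$: the flux through the plane $V=z$ is fixed by the released vacuum energy, which is proportional to $\int_L^zV^2dV$. We therefore expect the result to hold also if the walls thermalize. This expectation and the mass estimate are not proved here, and (1.2) relies on neither.

## 3 Supercooled phase transitions from RSB and PBHs

### 3.1 PBH formation probability

Time translations combined with dilations are isometries of de Sitter space. We can thus move the top of $W$ to any time $t_*$. The diamonds $D_j$ then start at $t_*-4.2$, and they all have the same four-volume $v>0$.

At time $t_*-\tau$ the physical radius of $W$ is $1+9e^{-\tau}\le10$. The expected number of nucleation events in $W$ therefore satisfies

$$n_W\le\frac{4000\pi}{3}\int_{-\infty}^{t_*}\Gamma\,dt .$$

The expected number in $D_j$ is $n_j\ge v\,\Gamma(t_*-4.2)$. The diamonds are disjoint, mutually spacelike and contained in $W$. Poisson statistics then gives

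$$\mathrm{Prob}(E)=e^{-n_W}\prod_{j=1}^N n_j ,\tag{3.1}$$

which proves (1.2). By causality, the false vacuum is unaffected by the bubbles that bound it, so (3.1) involves no averaging of the geometry.

For $\Gamma=e^{b(t-t_n)}$, choose $t_*$ such that $\Gamma(t_*)=3b/(4000\pi)$. Then, for every $b>0$,

$$\boxed{\ \mathcal P\ \ge\ c\,b^N e^{-Cb},\qquad C=4.2\,N,\qquad c=\frac1e\left(\frac{3v}{4000\pi}\right)^N\ }\tag{3.2}$$

The ratio between the comoving volume of the trapped region and the Hubble volume at $t_n$ stays bounded as $b$ grows. So the probability per Hubble patch obeys a bound of the same form.

It follows that $-\ln\mathcal P$ grows at most linearly with $b$. Eq. (1.1) grows exponentially, so at large $b$ it misses the dominant production channel by an unbounded factor. The value of $b$ at which (3.2) overtakes it grows only logarithmically with $N$. For PBHs with about the horizon mass, the $b^{5/2}$ law of [9] cannot be continued to arbitrarily large $b$ either. This does not contradict that fit within its stated range.

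No mechanism that relies on an early bubble can have an exponent that grows more slowly. Consider a ball of fixed physical radius $\ell\ge1$ at $t_n$. The probability that its past contains a bubble nucleated before $t_n-\varepsilon$, for a fixed $\varepsilon>0$, is at most the expected number of such bubbles. This is at most $(4\pi\ell^3/3b)\,e^{-\varepsilon b}$.

### 3.2 Time dependence of the decay rate in RSB

At leading order in the supercool expansion, a generic RSB theory has [1,2]

$$\Gamma\approx T^4\exp\left(-\frac{a'}{\ln(\chi_0/T)}\right),\qquad a'=\frac{c_3\,g}{\sqrt{12}\,\bar\beta},\qquad c_3\approx18.9 .\tag{3.3}$$

Here $\chi_0$ is the symmetry-breaking scale, $g$ is the collective coupling of the flat direction, and $\bar\beta$ is the beta function of its quartic coupling. With $X\equiv\ln(\chi_0/T_n)$, where $T_n$ is the nucleation temperature, one has $b=a'/X^2-4$. We take $b>0$.

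Our bubbles nucleate $4.2$ e-folds before $t_n$, so we keep the full time dependence of (3.3). Inserting $T=T_ne^{\tau}$, with $0\le\tau<X$, gives

$$\Gamma(t_n-\tau)=\exp\left[-b\tau-\frac{(b+4)\,\tau^2}{X-\tau}\right].\tag{3.4}$$

This rate increases with time up to $t_n$ and is at most $e^{-b\tau}$. Setting $t_*=t_n$ in (1.2), we obtain

$$\ln\mathcal P\ \ge\ N\ln v-N\left[4.2\,b+\frac{17.64\,(b+4)}{X-4.2}\right]-\frac{4000\pi}{3b}.\tag{3.5}$$

The constants $N$ and $v$ are the same for all models, which enter only through $b$ and $X$. Assumptions 1 and 2 require that vacuum energy already dominate at $T=e^{4.2}T_n\approx67\,T_n$, and that the critical bubbles be negligibly small on the Hubble scale.

## 4 Conclusions

We have derived PBH formation in supercooled phase transitions from the focusing of light by thin, freely streaming bubble walls.

- In Sec. 2 we proved that finitely many bubbles can create a trapped region. The proof needs no spherical symmetry, no linearization on the Hubble scale and no collapse threshold. Within the null-shell model, it establishes the many-bubble black-hole formation proposed in [12,13], for a sufficiently large number of bubbles. Collided walls are essential to the construction, in line with the importance of wall transport found in [9].
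- In Sec. 3 we obtained the lower bound (1.2). The formation probability is positive for every $\beta/H$ and falls no faster than a single exponential. This excludes the doubly exponential law of [2,5] as the total probability in fast transitions. Eq. (3.5) gives the bound for any RSB theory at leading order in the supercool expansion.
- We have not evaluated $N$, which may be large. We therefore make no numerical claim in the range $\beta/H\lesssim8$ relevant for DM, nor have we shown that (3.5) exceeds the existing estimates in a particular model. Finding the smallest $N$, and extending the proof to walls that thermalize, remain open problems.

## A The flat-space limit

Here we prove (2.11). Only rays with $\eta_d\neq0$ need be considered, because (2.1) covers the others.

**The boost.** Represent de Sitter space as the hyperboloid $Y\cdot Y=1$, where $Y\cdot Y=-Y^+Y^-+|\mathbf Y|^2$, $Y^+=e^t$ and $\mathbf Y=e^t\mathbf x$. By (2.4), the points of $\mathcal C$ are $Y=O+r\,n(\omega)$. In components $(Y^+,Y^-,\mathbf Y)$,

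$$O=\Big(-\frac1{L-1},\ L-1,\ 0\Big),\qquad n(\omega)=\Big(\frac1{L-1},\ L-1,\ \omega\Big).$$

One checks that $O\cdot O=1$ and $n\cdot n=n\cdot O=0$. So $\mathcal C$ lies on the light cone of $O$.

Fix a ray leaving $\Sigma$ at $\omega_0$. Set $n=n(\omega_0)$ and $\bar n=n(-\omega_0)/2$, so that $n\cdot\bar n=-1$. In a stereographic coordinate $\xi$ centred at $\omega_0$,

$$n(\omega)=\frac{n+\xi+\frac12|\xi|^2\,\bar n}{1+|\xi|^2/4}.$$

The nearby lattice sites have $\xi_j=s\,w_j+O(s^2)$. The tangent to the ray is

$$l=\bar n+r\,O+\nabla r+\tfrac12\big(r^2+|\nabla r|^2\big)\,n ,$$

where $\nabla r$ is the gradient of $r$ on $\Sigma$, regarded as a vector orthogonal to $O$, $n$ and $\bar n$.

Apply the boost $n\to s\,n$, $\bar n\to\bar n/s$, which is an isometry fixing $O$. Then measure lengths in units of $s$, so that the Hubble rate becomes $s$. In coordinates $y=Vn+y_\perp+U\bar n$ around $O$, we have the following limits as $d\to0$:

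- The nearby points $P_j$ tend to $L(n+w_j+\frac12|w_j|^2\bar n)$. Displacements within $D_j$ change this by only $O(d^3/s^2)=O(d)$.
- The starting point of the ray tends to $zn$.
- The vector $s\,l$ tends to $\bar n$, because $\nabla r$ is bounded.

This is the configuration of Sec. 2.3. The wall tangents are $s$ times their rescaled values, so the product $k\cdot l$ in (2.3) equals the rescaled product. A bounded interval of $U$ corresponds to an affine length $O(s^2)$.

**The two-bubble geometry.** We restore $H$, which equals $s$ in the rescaled units, and use the exact spacetime of two bubbles [13,19]. Away from their overlap the metric is $\Omega^2$ times the Minkowski metric. In the false vacuum $\Omega^{-1}=1+H^2y^2/4$, and inside the bubble nucleated at $y_i$,

$$\Omega^{-1}=1+\frac{H^2y^2}{4}-\frac{H^2(y-y_i)^2}{4+H^2y_i^2}.\tag{A.1}$$

In and around the overlap the metric is

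$$ds^2=-\frac{d\rho^2}{f}+f\,dx^2+\rho^2\,dH_2^2 ,$$

where $dH_2^2$ is the unit hyperbolic metric. The function $f$ equals $1+H^2\rho^2$, $1$ and $1-2m/\rho$ in the regions covered by zero, one and two bubbles, respectively. For nucleation points a distance $D$ apart, the walls collide at $\rho_0=H^{-1}\tan(HD/2)$, and

$$2m=\frac{H^2\rho_0^3}{\kappa^2},\qquad \kappa^2\equiv1+H^2\rho_0^2 .$$

Introduce null coordinates $\bar u,\bar v$ that vanish on the two walls. Set $\rho_1=\rho_0+\kappa^{-{\rm sgn}\,\bar u}\,\bar u$ and $\rho_2=\rho_0+\kappa^{-{\rm sgn}\,\bar v}\,\bar v$. In each quadrant,

$$ds^2=-4\,\frac{f(\rho)f(\rho_0)}{f(\rho_1)f(\rho_2)}\,d\bar u\,d\bar v+\rho^2dH_2^2,\qquad \int_{\rho_0}^{\rho}\frac{d\rho'}{f}=\int_{\rho_0}^{\rho_1}\frac{d\rho'}{f}+\int_{\rho_0}^{\rho_2}\frac{d\rho'}{f}.\tag{A.2}$$

The metrics (A.1) and (A.2) are continuous across the walls and piecewise smooth. On bounded sets, and for $D$ bounded above and away from zero, they and their first derivatives differ from their flat forms by $O(H^2)$. The same holds for the change of chart between them. Hence geodesics, their tangents and the light cones differ from the flat ones by $O(s^2)$.

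Now take a wall $j$ with $\psi(w_j)>0$. By Sec. 2.3 and the compactness of the support of $\psi$, there are two nearby sites $i,i'$ such that all remaining sites are farther from the ray than $w_j$, by a fixed margin. Consider the exact spacetime of bubbles $i$ and $i'$, and let $y$ be the point where the ray first enters the future of the $j$th nucleation event.

The limiting crossing is transversal, since $|k\cdot l|=z-L$. Crossings between different walls are also transversal, since their nucleation points are spacelike separated. Therefore $y$, the generator reaching it, its first-collision parameter and $k\cdot l$ all converge to their values in Sec. 2.3. The convergence is uniform, because the position of the lattice relative to the ray ranges over a compact set.

**No other bubble interferes.** It remains to show that the past of $y$ contains no further nucleation event. A causal curve from such an event to $y$ would leave the de Sitter region of the two-bubble spacetime at a point $y'$ on wall $i$ or $i'$. If it never leaves that region, set $y'=y$.

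In either case $y'$ lies in the past of $y$ and in the future of one of the events $i,i',j$. Its rescaled coordinates are thus bounded, with $L-o(1)\le V\le z+o(1)$. Undoing the rescaling and the boost gives

$$y'=O+V\,n+s\,y_\perp+O(s^2).\tag{A.3}$$

So $y'$ approaches the part $L\le r\le z$ of $\mathcal C$, and lies in $W$ for small $d$. Since $W$ contains its own past, events outside $W$ are excluded.

On $E$, the only events in $W$ are those of the shell. For one of them, $P$, at an angle $\vartheta$ from $\omega_0$, Eq. (A.3) gives

$$y'\cdot P-1=-LV(1-\cos\vartheta)+O(s\vartheta)+O(s^2).$$

A causal relation requires $y'\cdot P\ge1$, and hence $\vartheta=O(s)$. Only a bounded number of sites satisfy this. They all belong to the same hemisphere, because the ray is at a distance $\sqrt d\gg s$ or more from the equator. The flat limit applies to these sites, and the margin chosen above excludes all of them except $i$, $i'$ and $j$.

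By causality, the actual geometry up to $y$ is therefore the two-bubble geometry. Eq. (2.3) then bounds the drop at wall $j$ from below by $(z-L)\psi(w_j)-o(1)$. Summing over the at most three walls with $\psi(w_j)>0$ proves (2.11).
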